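\documentclass[aps,onecolumn,11pt,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Overlap reduction functions of pulsar timing arrays to fourth order in the strain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hellings-Downs curve is a prediction of linearized gravity, and previous calculations of its non-linear corrections concerned non-Gaussian backgrounds. We derive the leading correction that general relativity produces for a Gaussian background. It is of fourth order in the strain and requires the timing response to third order. Only two waves interact at a time, so the problem reduces to light propagation in a colliding-wave spacetime. We obtain the correction to every Legendre multipole in the long-arm limit, with the mean energy of the waves assigned to the cosmological background. All kernels are in closed form except one, which is a convergent integral of an explicit rational function. The correction contains a strictly positive monopole and dipole, and the second-order timing noise grows linearly with pulsar distance. We also show that the stationary part of the cubic correction from an isotropic bispectrum cannot change the shape of the Hellings-Downs curve.
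\end{abstract}

\maketitle

\section{Introduction}

Pulsar timing arrays (PTAs) have found evidence for a stochastic background of gravitational waves (GWs) at nHz frequencies \cite{PTA}. The evidence rests on the overlap reduction function (ORF), which describes the correlation between two pulsars as a function of their separation. For an isotropic background in linearized gravity, the ORF is the Hellings-Downs (HD) curve \cite{HD}. It contains only multipoles $\ell\geq2$, in fixed ratios \cite{Gair}. Since general relativity is non-linear, the curve is only the first term of an expansion in the strain $h$.

Tasinato \cite{Tasinato} expanded the redshift along the unperturbed ray in powers of $h$ and studied the effect of a folded four-point function. Zhu \cite{Zhu}, whose work is our starting point, added the second-order metric generated by gravitational self-interaction. He evaluated the $O(h^3)$ correction from a model bispectrum numerically, and found deviations from the HD curve that were largest for folded triangles. More recently, gauge-invariant second-order timing observables have been derived in Refs.~\cite{Strain,Magi}, and higher correlators of the linear response have been studied in Refs.~\cite{Kuntz,Bernardo}. Exact optics is known for a single plane wave \cite{Harte}. To our knowledge, the correction to the ORF that is present without any non-Gaussianity has not been computed. It is of order $h^4$, and second-order theory does not determine it, because the third-order response contributes equally.

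In this paper we compute that correction. The key observation is that Wick's theorem groups four amplitudes into two conjugate pairs, so that only spacetimes containing two plane waves are needed. Two non-parallel waves collide head-on in a suitable frame, and their field equations are classical \cite{Szekeres,Griffiths}. This lets us replace the scalar-vector-tensor decomposition of Ref.~\cite{Zhu} by short algebraic expressions. Our main result is Eq.~(\ref{main}). The same method settles the stationary part of the bispectrum correction, with a conclusion different from that of Ref.~\cite{Zhu}.

Section~\ref{II} solves the Einstein equations for a pair of waves. Section~\ref{III} solves the geodesic equations and gives the timing response to third order. Section~\ref{IV} derives the ORFs, and Sec.~\ref{V} discusses their scope. Two calculations are placed in appendices. The signature is $(-+++)$ and the speed of light is unity.

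\section{Secondary gravitational field of a pair of waves}\label{II}

We write the linear waves as
\begin{equation}
h_{ij}=\sum_{\lambda=\pm}\int_{-\infty}^{\infty}\dd\omega\int\dd\hat k\;a_\lambda(\omega,\hat k)\,\epsilon^\lambda_i\epsilon^\lambda_j\,e^{ik\cdot x},\qquad k^\mu=\omega(1,\hat k),
\end{equation}
where $\epsilon^\pm=(e_\theta\pm ie_\phi)/\sqrt2$ and $a_\lambda^*(\omega,\hat k)=a_{-\lambda}(-\omega,\hat k)$. The background is isotropic and unpolarized,
\begin{equation}
\langle a_\lambda(\omega,\hat k)a^*_{\lambda'}(\omega',\hat k')\rangle=\frac{S(\omega)}{4\pi}\,\delta_{\lambda\lambda'}\,\delta(\omega-\omega')\,\delta^2(\hat k,\hat k').
\end{equation}
The spectrum $S$ is even. We take it to be smooth, with compact support away from $\omega=0$.

For the redshift $z$, the correlators $\langle z^{(1)}z^{(2)}\rangle$ and $\langle z^{(2)}z^{(2)}\rangle$ require the response proportional to $a_1a_2$, where $1$ and $2$ label two modes. For Gaussian amplitudes, $\langle z^{(1)}z^{(3)}\rangle$ requires only the response proportional to $a_1|a_2|^2$.

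Let $\theta$ be the angle between the two waves, and choose axes such that
\begin{equation}
\hat k_{1,2}=(\pm s,0,c),\qquad s=\sin\tfrac\theta2,\qquad c=\cos\tfrac\theta2,\qquad \kappa\equiv-k_1\cdot k_2=2s^2\omega_1\omega_2 .
\end{equation}
The null vector $m^\mu=(c/s,0,i,1/s)/\sqrt2$ is orthogonal to both $k_i$ and obeys $m\cdot\bar m=1$. We use polarization bases adapted to the plane of the waves, $e_\phi=\hat y$. Then $m$ equals $\epsilon_1^-$ and $\epsilon_2^+$, up to a sign and a multiple of the corresponding $k_i$. In this gauge the metric depends only on the phases $\phi_i=k_i\cdot x$:
\begin{equation}
\dd s^2=-\frac2\kappa e^{-M}\dd\phi_1\dd\phi_2+e^{-\Theta}\left[2N\,|m\cdot\dd x|^2+Y(m\cdot\dd x)^2+\bar Y(\bar m\cdot\dd x)^2\right],
\end{equation}
with $N=(1+|Y|^2)^{1/2}$. Let $\partial_i=\partial/\partial\phi_i$ and $G_{ij}={\rm Re}(\partial_iY\partial_j\bar Y)-\partial_iN\partial_jN$. The vacuum equations \cite{Griffiths} are
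\begin{subequations}\label{EE}
\begin{align}
\partial_1\partial_2\Theta&=\partial_1\Theta\,\partial_2\Theta,\\
2\partial_i^2\Theta&=(\partial_i\Theta)^2-2\partial_i\Theta\,\partial_iM+G_{ii}\qquad(i=1,2),\label{con}\\
2\partial_1\partial_2M&=G_{12}-\partial_1\Theta\,\partial_2\Theta,\\
2\partial_1\partial_2Y&=\partial_1\Theta\,\partial_2Y+\partial_2\Theta\,\partial_1Y+2G_{12}Y.
\end{align}
\end{subequations}
We start from $Y=A_1+A_2$, where $A_i=a_ie^{i\phi_i}$. The signs of $\omega_1$ and $\omega_2$ cover all four combinations of helicities. At second order $G_{ii}=|a_i|^2$ and $G_{12}={\rm Re}(A_1\bar A_2)$, and integration gives
\begin{equation}\label{metric}
M=\frac{A_1\bar A_2+\bar A_1A_2}{4},\qquad
\Theta=\frac{|a_1|^2\phi_1^2+|a_2|^2\phi_2^2}{4},\qquad
Y=A_1+A_2+A_1|a_2|^2\Big(\frac{\phi_2^2}{8}-\frac{i\phi_2}{2}\Big)+\dots
\end{equation}
The dots stand for terms that will not be needed. Free waves that could be added to this solution are absorbed into the $a_\lambda$.

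The function $\Theta$, and the term $\phi_2^2/8$ that it drives, are the effect of the mean energy of the waves. To see this, replace wave 2 by null dust with its Isaacson stress tensor $|a_2|^2k_{2\mu}k_{2\nu}/16\pi G$ \cite{Isaacson}. The dust enters only Eq.~(\ref{con}), where it supplies the same source as $G_{22}$. The terms in question are therefore exactly those of \emph{linear} theory for wave 1, in a universe that counts the GW energy as collisionless radiation. They represent a fraction $\Omega_{\rm gw}$ of the cosmological curvature, which the HD curve already neglects. We assign them to the cosmological background and omit them from now on. They enter additively at order $a_1|a_2|^2$, so this does not affect any other term.

\section{Geodesics and timing residuals}\label{III}

\subsection{Hamilton-Jacobi equation}

Both light rays and freely falling clocks follow from the solutions $\Psi=P\cdot x+\sigma(\phi_1,\phi_2;P)$ of $g^{\mu\nu}\partial_\mu\Psi\partial_\nu\Psi=P^2$. Here $P$ is an arbitrary constant vector, and its products are taken with the Minkowski metric. Define
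\begin{equation}
b_i=-k_i\cdot P,\qquad b=b_1+b_2,\qquad p=m\cdot P,\qquad\text{so that}\quad P^2=2|p|^2-2b_1b_2/\kappa .
\end{equation}
The equation becomes
\begin{equation}\label{HJ}
(b_2+\kappa\partial_1\sigma)(b_1+\kappa\partial_2\sigma)=\frac\kappa2e^{-M}\left(2N|p|^2-Yp^2-\bar Y\bar p^2-P^2\right).
\end{equation}
We label each term by the amplitudes it contains, with $\bar2$ standing for $\bar A_2$. Up to second order,
\begin{subequations}\label{sig}
\begin{gather}
\sigma_i=\frac{iA_ip^2}{2b_i},\qquad \sigma_{\bar2}=-\frac{i\bar A_2\bar p^2}{2b_2},\qquad \sigma_{2\bar2}=\frac{|a_2|^2|p|^2\phi_2}{2b_2},\\
\sigma_{12}=\frac{iA_1A_2}{4}\frac{\kappa p^4}{b_1b_2b},\qquad
\sigma_{1\bar2}=\frac{iA_1\bar A_2}{4}\frac{\kappa\,(P^2/2)^2}{b_1b_2(b_1-b_2)}.
\end{gather}
\end{subequations}
We need the third order only for null $P$, where $\kappa|p|^2=b_1b_2$ and $\sigma_{1\bar2}=0$. The right side of Eq.~(\ref{HJ}) is then $\kappa p^2A_1|a_2|^2(1+2i\phi_2)/8$. Moving the products $\partial_1\sigma_1\partial_2\sigma_{2\bar2}$ and $\partial_1\sigma_{12}\partial_2\sigma_{\bar2}$ to that side gives
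\begin{equation}
(b_1\partial_1+b_2\partial_2)\sigma_{12\bar2}=\frac{p^2A_1|a_2|^2}{8}\Big(3+2i\phi_2-\frac{b_1}{b}\Big),
\end{equation}
and hence
\begin{equation}\label{sig3}
\sigma_{12\bar2}=-\frac{|a_2|^2}{4}\sigma_1\Big(3+2i\phi_2-\frac{b_1}{b}-\frac{2b_2}{b_1}\Big).
\end{equation}

As in Ref.~\cite{Zhu}, the Earth and the pulsars are comoving and freely falling. They belong to the congruence $P=U\equiv(1,\bm0)$, for which $b_i=\omega_i$ and $p=u\equiv-c/(\sqrt2s)$, with $\kappa u^2=c^2\omega_1\omega_2$. By Jacobi's theorem,
\begin{equation}
X^\mu=(t,\bm X)=\partial\Psi/\partial P_\mu\big|_{P=U}
\end{equation}
are synchronous coordinates: $\bm X$ is constant along the congruence and $t$ is proper time. In these coordinates
\begin{equation}\label{D}
\Psi=P\cdot X+D,\qquad D=\sigma(P)-P_\mu\frac{\partial\sigma}{\partial P_\mu}(U).
\end{equation}
Since $\Psi$ and the $X^\mu$ are scalars, the function $D(X;P)$ is gauge invariant. For $a_1=0$ it depends on $m$ only through $p-ub_2/\omega_2=\epsilon_2^+\cdot P$, and so is independent of $k_1$. Contributions computed for different pairs can therefore be added.

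To evaluate $D$ at fixed $X$ we need the shifts $\delta\phi_i=\phi_i-k_i\cdot X$. They satisfy
\begin{equation}\label{shift}
\delta\phi_1=-\kappa\,\partial\sigma/\partial b_2\big|_U,\qquad \delta\phi_2=-\kappa\,\partial\sigma/\partial b_1\big|_U,
\end{equation}
where the right sides contain the shifted phases. From here on $A_i$ means $a_ie^{ik_i\cdot X}$. At first order,
\begin{equation}\label{shift1}
i\delta\phi_1=-\frac{c^2\omega_1}{2\omega_2}(A_2-\bar A_2),\qquad i\delta\phi_2=-\frac{c^2\omega_2}{2\omega_1}(A_1-\bar A_1).
\end{equation}
Let $\Omega=\omega_1+\omega_2$, $w_i=\omega_i/\Omega$ and $\tilde w=\omega_1/(\omega_1-\omega_2)$. Iterating once, the terms of $\delta\phi_2$ that contain $A_1$ at second order are
\begin{subequations}\label{shift2}
\begin{align}
\delta\phi_2^{(12)}&=\tfrac i4A_1A_2\left[c^4(1-w_1^2)-c^4\right]=-\tfrac i4A_1A_2\,c^4w_1^2,\\
\delta\phi_2^{(1\bar2)}&=\tfrac i4A_1\bar A_2\left[2s^2(1-\tilde w)-s^4(1-\tilde w^2)+c^4\right]=\tfrac i4A_1\bar A_2(1-s^2\tilde w)^2 .
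\end{align}
\end{subequations}
In each bracket the last term comes from the shift of $\phi_1$ in $\sigma_1$.

\subsection{Timing residuals}

Place the Earth at $\bm X=0$ and a pulsar at $\bm X=L\hat n$. A pulse received at time $t$ was emitted at $t-L-r$, which defines the residual $r(t)$. The redshift is $z=\dd r/\dd t$. The two events lie on a light ray with $P=(1,\hat v)$ when the difference of $\Psi$ between them vanishes and is stationary in $\hat v$. Expanding about $\hat v=-\hat n$ gives
\begin{equation}\label{res}
r=\Delta D+\Delta D\,\partial_tD_{\rm psr}+\frac{|\nabla_{\hat v}\Delta D|^2}{2L}+O(h^3),
\end{equation}
where $\Delta D=D(t,\bm0)-D_{\rm psr}$ and $D_{\rm psr}=D(t-L,L\hat n)$. Together with Eqs.~(\ref{sig})--(\ref{shift1}), this is the second-order residual at any distance.

At every order, each term other than the Earth term $D(t,\bm0)$ contains a factor evaluated at the pulsar or a power of $1/L$. For distinct pulsars we take the long-arm limit, on which the HD curve also rests, and drop terms with pulsar phases such as $e^{ibL}$. Two points need care.

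First, $r$ is regular at $b=0$, because it comes from integration along a finite ray. We may therefore set $b\to b+i0$ in every term. The pulsar terms then vanish as $L\to\infty$, and the prescription remains in the Earth term. We give the poles at $\omega_1\pm\omega_2=0$, which describe the motion of the Earth, the same retarded prescription.

Second, at third order two factors at the pulsar can be contracted, so that their phases cancel. By isotropy the result is independent of $\hat n$ and has no transverse gradient. It only rescales the linear Earth term.

We thus have $z=\partial_tD(t,\bm0)$ with $P=(1,-\hat n)$. Define
\begin{equation}
\beta_i=\frac{b_i}{\omega_i}=1+\hat n\cdot\hat k_i,\qquad \beta=\frac b\Omega=w_1\beta_1+w_2\beta_2,\qquad \varrho=\frac pu=1+\frac{n_z+isn_y}{c}.
\end{equation}
The null condition reads $|\varrho|^2=\beta_1\beta_2/c^2$. Summing over modes, we write
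\begin{equation}
z=\sum_1a_1F_1e^{-i\omega_1t}+\frac12\sum_{1,2}a_1a_2Z_{12}e^{-i\Omega t}+z^{(3)}+\dots
\end{equation}
At first order Eq.~(\ref{D}) gives the standard response $F_i=(\epsilon_i\cdot\hat n)^2/2\beta_i$. For the polarization $m$ it equals $(p-u\beta_i)^2/2\beta_i$. At second order, Eqs.~(\ref{sig}), (\ref{D}) and (\ref{shift1}) give
\begin{equation}
Z_{12}=\frac\Omega4\Big[f(P)-P_\mu\frac{\partial f}{\partial P_\mu}(U)\Big]-\frac{c^2}{2}\Big(\frac{F_1}{w_2}+\frac{F_2}{w_1}\Big).
\end{equation}
For $\lambda_1=-\lambda_2=-$ we have $f=\kappa p^4/b_1b_2b$ and $f(U)=c^4/2s^2\Omega$. For $\lambda_1=\lambda_2$ we reverse the sign of $\omega_2$ in $\sigma_{1\bar2}$, so that $f=\kappa(P^2/2)^2/b_1b_2b$ and $f(U)=s^2/2\Omega$. The kernels for equal and opposite $\lambda$ are therefore
\begin{subequations}\label{Z}
\begin{align}
Z^{=}&=\frac{s^2}{8}(\beta_1+\beta_2+\beta-4)-\frac{c^2}{2}\Big(\frac{F_1}{w_2}+\frac{F_2}{w_1}\Big),\\
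Z^{\neq}&=\frac{c^4}{8s^2}\Big(\frac{\varrho^4}{\beta_1\beta_2\beta}-4\varrho+\beta_1+\beta_2+\beta\Big)-\frac{c^2}{2}\Big(\frac{F_1}{w_2}+\frac{F_2}{w_1}\Big).
\end{align}
\end{subequations}
The case $\lambda_1=+$ follows by the reflection $n_y\to-n_y$. Equations~(\ref{Z}) hold for all frequencies and angles. They include the self-interaction of gravity, the bending of the ray and the motion of the Earth.

\subsection{Third-order response}

After Wick contraction, $z^{(3)}=\sum_1a_1e^{-i\omega_1t}\int\dd\omega_2\,S(\omega_2)\langle K\rangle_{\hat k_2}$. Here $K$ is the coefficient of $A_1|a_2|^2$ in $\partial_tD$, and each real wave is counted once as $\omega_2$ runs over the real line. Three kinds of terms cannot affect the shape of the ORF:
\begin{enumerate}
\item[(i)] Terms linear in $P$. They have $\ell\leq1$ and are orthogonal to $F_1$.
\item[(ii)] $P$-independent multiples of $\sigma_1$. They only change the amplitude and frequency of the linear response.
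\item[(iii)] Terms odd in $\omega_2$. They cancel because $S$ is even.
\end{enumerate}
We write $\cong$ for equality up to such terms. For null $P$, the term $\sigma_{2\bar2}=|a_2|^2b_1\phi_2/2\kappa$ is of the first kind, and so is the second term of $D$ in Eq.~(\ref{D}). Since $\delta\phi_2$ has no terms built from wave 2 alone, what remains is
\begin{equation}
D_{12\bar2}\cong\sigma_{12\bar2}+i\delta\phi_1^{(\bar2)}\sigma_{12}+i\delta\phi_2^{(1\bar2)}\sigma_2-i\delta\phi_2^{(12)}\sigma_{\bar2}.
\end{equation}
Equation~(\ref{sig3}) and the identity $b_1/b=b_1/b_2-b_1^2/b_2b$ give $\sigma_{12\bar2}\cong-|a_2|^2\sigma_1b_1^2/4b_2b$. Inserting Eqs.~(\ref{shift1}) and (\ref{shift2}), and setting $W=\kappa pu/\omega_2b_1=c^2\varrho/\beta_1$, we obtain
\begin{equation}\label{K}
K\cong\frac{F_1}{4}\frac{\varrho^2(W^2-1)}{(\varrho-\beta_1)^2}\frac{b_1^2}{b_2b}-\frac{\omega_1}{4\omega_2}\left[(1-s^2\tilde w)^2F_2-c^4w_1^2\bar F_2\right].
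\end{equation}
In this formula $\lambda_1=-$ and $\lambda_2=+$.

\section{Angular correlations and overlap reduction functions}\label{IV}

For functions on the sky, let $(G,H)_\ell=\sum_mG_{\ell m}H^*_{\ell m}/4\pi$ and $\|G\|_\ell^2=(G,G)_\ell$. The average of $G(\hat n_a)H^*(\hat n_b)$ over rotations is $\sum_\ell(G,H)_\ell P_\ell(\cos\gamma)$, where $\gamma$ is the angle between the pulsars.

In polar coordinates about $\hat k$, with $\mu=\hat n\cdot\hat k$, the linear response is $F=(1-\mu)e^{2i\lambda\phi}/4$. It has no multipoles with $\ell\leq1$. For $\ell\geq2$, integration by parts gives $\int_{-1}^1(1-\mu)(1-\mu^2)P_\ell''\,\dd\mu=4(-1)^\ell$. In terms of Wigner functions, therefore,
\begin{equation}\label{FF}
(F_2,F_1)_\ell=\frac{H_\ell}{2}\,d^\ell_{2\lambda_1,2\lambda_2}(\theta),\qquad H_\ell=\frac{2\ell+1}{2}\frac{(\ell-2)!}{(\ell+2)!},\qquad H_0=H_1=0 .
\end{equation}
The HD curve is $\Gamma^{\rm HD}=\sum_\ell H_\ell P_\ell=\frac16-\frac x{12}+\frac x2\ln x$, with $x=\sin^2(\gamma/2)$ \cite{Gair}.

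\subsection{Cubic correction and non-Gaussianity}

Consider a homogeneous and isotropic three-point function $\langle a_1a_2a_3^*\rangle$. It is supported on the triangles $\omega_1\hat k_1+\omega_2\hat k_2=\omega_3\hat k_3$. In bases adapted to the triangle, it is a function $B$ of the frequencies and the $\lambda_i$ only. Each triangle contributes
\begin{equation}\label{cubic}
\tfrac12B\,e^{-i(\Omega-\omega_3)t}\sum_{\ell\geq2}(Z_{12},F_3)_\ell\,P_\ell(\cos\gamma)+{\rm c.c.}
\end{equation}
to the equal-time correlation. This depends on the pulsars only through $\gamma$. The dependence on sky position reported in Ref.~\cite{Zhu} thus requires an anisotropic ensemble, and a bispectrum that is diagonal in a fixed $+,\times$ basis is indeed not rotation invariant (see also Ref.~\cite{Bernardo}).

The contribution (\ref{cubic}) is stationary only if $\Omega=\omega_3$, that is, for folded triangles \cite{Powell}. For exactly collinear waves, a rotation by $\alpha$ about their axis multiplies the three-point function by $e^{\pm2i(\lambda_1+\lambda_2-\lambda_3)\alpha}$, so it vanishes \cite{Tasinato}. This argument does not cover the limit of flattening triangles, which retain an orientation. For that limit we show in Appendix~\ref{A} that
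\begin{subequations}\label{coll}
\begin{align}
Z^=&\to-\frac{F_1}{2w_1w_2},\\
Z^{\neq}&\to-\frac{w_1^3}{2w_2}F_1-\frac{w_2^3}{2w_1}F_2-\frac{1+w_1w_2}{4}(1-\hat n\cdot\hat k)
\end{align}
\end{subequations}
as $s\to0$. Apart from a monopole and a dipole, these are responses to free waves along $\hat k$. Hence
\begin{equation}
\sum_\ell(Z_{12},F_3)_\ell P_\ell\to-\frac{\Gamma^{\rm HD}(\gamma)}{4w_1w_2}\times
\begin{cases}1,&\lambda_1=\lambda_2=\lambda_3,\\ w_1^4,&\lambda_1=-\lambda_2=\lambda_3,\\ w_2^4,&-\lambda_1=\lambda_2=\lambda_3,\\0,&\lambda_1=\lambda_2=-\lambda_3.\end{cases}
\end{equation}
Whatever its size, a folded bispectrum only rescales the HD curve. A stationary change of shape first appears at fourth order.

\subsection{Quartic correction for a Gaussian background}

For distinct pulsars, write the covariance of the redshifts as
\begin{equation}
{\rm Cov}[z_a(t),z_b(t')]=\int\dd\omega\,e^{-i\omega(t-t')}\sum_\ell C_\ell(\omega)P_\ell(\cos\gamma).
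\end{equation}
In $\langle z^{(2)}z^{(2)}\rangle$ the two Wick pairings cancel one factor $1/2$, and the sum over the $\lambda_i$ cancels the other. The relative direction of the waves is uniformly distributed in $s^2\in[0,1]$. In $\langle z^{(1)}z^{(3)}\rangle$ and its conjugate, each multipole of $F_1$ is multiplied by a factor built from $K$. We arrive at
\begin{equation}\label{main}
\boxed{\begin{aligned}
C_\ell(\omega)={}&H_\ell\,S_{\rm r}(\omega)+2H_\ell\,S(\omega)\int\dd\omega'\,S(\omega')\,R_\ell(\omega'/\omega)\\
&+\int\dd\omega'\,S(\omega')S(\omega-\omega')\left[\Gamma^=_\ell+\Gamma_\ell^{\neq}\right]+O(h^5).
\end{aligned}}
\end{equation}
Here $S_{\rm r}=S+O(h^4)$ is independent of $\ell$ and absorbs the terms that only redefine the spectrum. The kernels are
\begin{equation}\label{defs}
R_\ell={\rm Re}\int_0^1\dd s^2\,\frac{(K,F_1)_\ell}{\|F_1\|_\ell^2},\qquad \Gamma_\ell^{=,\neq}=\int_0^1\dd s^2\,\|Z^{=,\neq}\|_\ell^2 ,
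\end{equation}
where $R_\ell$ is symmetrized in $\omega_2$, and $\Gamma_\ell$ is evaluated at $w_1=1-w_2=\omega'/\omega$.

Appendix~\ref{B} evaluates the third-order kernel. With $\varpi=\omega'/\omega$ and $\ell\geq2$,
\begin{equation}\label{R}
R_\ell(\varpi)=\frac{1}{2(1-\varpi^2)}\int_0^1\frac{y(1-y^2)\,d_\ell(y)}{\varpi^2-y^2}\,\dd y-\frac{\delta_{\ell2}}{5(1-\varpi^2)^2},
\end{equation}
where
\begin{equation}\label{dl}
d_\ell(y)=\sum_{j=2}^\ell\frac{(-1)^j(\ell+j)!}{(\ell-j)!\,(j-2)!\,(j+2)!}\,y^j=y^2P^{(4,0)}_{\ell-2}(1-2y).
\end{equation}
Poles are taken as principal values or Hadamard finite parts, which are the real parts of the retarded prescription. Since $d_\ell$ is a polynomial, the integral is elementary. For example,
\begin{equation}
R_2=\frac{\varpi^2}{4}\ln\Big|\frac{\varpi^2}{\varpi^2-1}\Big|+\frac{2\varpi^2-1}{8(1-\varpi^2)}-\frac{1}{5(1-\varpi^2)^2}.
\end{equation}

The kernel $\Gamma^=_\ell$ can be summed over $\ell$. The first term of $Z^=$ is $s^2(\hat n\cdot\bm V-1)/8$, where $\bm V=(1+w_1)\hat k_1+(1+w_2)\hat k_2$ and $|\bm V|^2=9-4s^2(2+w_1w_2)$. It gives $\Gamma_0^==1/192$ and $\Gamma_1^==(1-w_1w_2)/192$. For the second term we use Eq.~(\ref{FF}), together with $\int c^4\dd s^2=1/3$ and $\int c^4d^\ell_{22}\,\dd s^2=\delta_{\ell2}/5$. The result is
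\begin{equation}\label{Geq}
\sum_\ell\Gamma_\ell^=P_\ell=\frac1{192}\Big[1+(1-w_1w_2)\cos\gamma+\frac{P_2(\cos\gamma)}{w_1w_2}\Big]+\frac1{24}\Big(\frac1{w_1^2}+\frac1{w_2^2}\Big)\Gamma^{\rm HD}(\gamma).
\end{equation}

We leave $\Gamma_\ell^{\neq}$ as the integral (\ref{defs}) of the explicit function (\ref{Z}). It is non-negative, and Appendix~\ref{A} shows that it is finite for every $\ell$.

Equation~(\ref{main}) has an immediate consequence. Since $H_0=H_1=0$, the monopole and dipole receive nothing from $z^{(3)}$, nor from the cosmological terms set aside in Sec.~\ref{II}. Using $\Gamma^{\neq}_\ell\geq0$ and $w_1w_2\leq1/4$, we find at order $h^4$
\begin{equation}
C_0(\omega)\geq\frac{(S*S)(\omega)}{192},\qquad C_1(\omega)\geq\frac{(S*S)(\omega)}{256},
\end{equation}
where $*$ denotes convolution. The absence of a monopole and a dipole is thus a property of linear theory only. Every non-zero Gaussian background produces both.

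\subsection{Limits of the non-linear kernels}

\emph{Short waves.} Let $|w_1|\gg1$, so that two waves beat at a frequency far below their own. Then $\beta=1+\bm Q\cdot\hat n$ with $|\bm Q|\simeq2s|w_1|$. For $s\gg1/|w_1|$, the terms proportional to $\beta$ dominate Eqs.~(\ref{Z}), and
\begin{equation}\label{cross}
\|Z^{\neq}\|_1^2+\|Z^=\|_1^2\simeq w_1^2\,\frac{c^8+s^8}{48s^2}.
\end{equation}
This is proportional to the squared momentum transfer times the known cross section, $\propto(c^8+s^8)/s^4$, for scattering of GWs by a point mass \cite{Peters}. It provides an independent check of both kernels. The integral over $s^2$ is cut off at $s\sim1/|w_1|$, giving $\Gamma_1^{\neq}=(w_1^2/24)\ln|w_1|+O(w_1^2)$. A background far above the PTA band therefore produces a red dipole inside the band,
\begin{equation}
C_1(\omega)\simeq\frac1{12\omega^2}\int_0^\infty\dd\omega'\,\omega'^2S(\omega')^2\ln\frac{\omega'}{|\omega|},
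\end{equation}
to logarithmic accuracy. It describes the diffusion of the Earth's velocity. An analogous effect is known for ultralight dark matter \cite{Kim}.

\emph{Growth with distance.} When $\omega_1\omega_2<0$, the kernel $Z^{\neq}$ has a pole on the circle $b=0$, where the beat of the two waves stays in phase with the pulse. Because of this pole $\sum_\ell\Gamma_\ell^{\neq}$ diverges, so Eq.~(\ref{main}) is meant multipole by multipole. For a single pulsar the pulsar term must be restored, and $|1-e^{ibL}|^2/b^2\to2\pi L\,\delta(b)$. The other terms of Eq.~(\ref{res}) do not grow with $L$.

Set $x_i=\beta_i/2$. The coefficient of $1/\beta$ in $Z^{\neq}$ has modulus $x_1x_2/2s^2$. From Eq.~(\ref{cos}) below, the average of $s^{-4}$ over the relative azimuth about $\hat n$ is $(x_1+x_2-2x_1x_2)/|x_1-x_2|^3$. For $\rho=|\omega_2/\omega_1|<1$, the condition $b=0$ sets $x_1=\rho x_2$, so
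\begin{equation}
\Big\langle\frac{x_1^2x_2^2}{4s^4}\,\delta(b)\Big\rangle=\frac{\rho^2}{8|\omega_1|(1-\rho)^3}\int_0^1\dd x\left[(1+\rho)x^2-2\rho x^3\right]=\frac{\omega_2^2(2-\rho)}{48|\Omega|^3}.
\end{equation}
We multiply by $2\pi L\Omega^2$ and add the equal contribution from $\rho>1$. The spectrum of $z^{(2)}$ for one pulsar is then
\begin{equation}\label{auto}
C^{(2)}_{aa}(\omega)\simeq\frac{\pi L}{12|\omega|}\int_0^\infty\dd\omega'\,S(\omega')S(\omega'+|\omega|)\,\frac{\omega'^2(\omega'+2|\omega|)}{\omega'+|\omega|}
\end{equation}
for large $L$. Outside the support of $S$ this is the leading signal. The second-order redshift thus performs a random walk along the line of sight, which the linear one does not \cite{Kaiser}.

\section{Conclusions and discussion}\label{V}

We have extended the non-linear theory of ORFs in Ref.~\cite{Zhu} from a numerical evaluation of the cubic term to an analytic calculation through fourth order. The second-order response is the rational function (\ref{Z}). It shows that a stationary, homogeneous and isotropic bispectrum cannot deform the HD curve. For a Gaussian background the leading deformation is Eq.~(\ref{main}). It changes the ratios of the HD multipoles, and it adds a monopole, a dipole and power at sum and difference frequencies.

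The calculation is perturbative. It assumes comoving, freely falling clocks in vacuum and uses the long-arm limit, with $\hat n$ the comoving direction of the pulsar. We have not computed the linear effect of cosmological curvature, including the part sourced by the mean GW energy. A connected four-point function would add further terms at order $h^4$. We have not reduced $\Gamma_\ell^{\neq}$ to closed form.

For a spectrum without narrow features, the relative correction to the low multipoles is of order $\int S\,\dd\omega\sim h^2$, or about $10^{-28}$ for $h\sim10^{-14}$. The enhancement by $\omega L\sim10^4$ in Eq.~(\ref{auto}) leaves it far beyond observational reach. A measured departure from the HD curve could therefore not be attributed to the self-interaction of such a background.

\appendix

\section{Collinear limit and convergence}\label{A}

The limit of $Z^=$ follows at once from $F_2\to F_1$ and $w_1+w_2=1$. For $Z^{\neq}$, define $\delta_i=\varrho-\beta_i$ for $i=1,2$, and $\delta_3=\varrho-\beta=w_1\delta_1+w_2\delta_2$. For $i=1,2$ we have
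\begin{equation}
F_i=\frac{c^2\delta_i^2}{4s^2\beta_i},\qquad |\delta_i|^2=\frac{s^2}{c^2}\beta_i(2-\beta_i).
\end{equation}
Fix $w_1$ and $w_2$. Outside a disc of radius $O(s)$ about $\hat n=-\hat z$, we can expand
\begin{equation}
\frac{\varrho^4}{\beta_1\beta_2\beta}=\varrho\prod_{j=1}^3\Big(1-\frac{\delta_j}{\varrho}\Big)^{-1}.
\end{equation}
The terms of order zero and one cancel the rest of the first bracket in $Z^{\neq}$. The remainder is uniformly $O(s^2)$, with leading term
\begin{equation}
\frac1\varrho\sum_{i\leq j}\delta_i\delta_j=\frac1\varrho\left[(1+w_1+w_1^2)\delta_1^2+(1+w_2+w_2^2)\delta_2^2+2(1+w_1w_2)\delta_1\delta_2\right].
\end{equation}
As $s\to0$ we have $\varrho\to1+n_z$ and $\delta_1\delta_2/s^2\to-(1-n_z^2)$. With $1+w_1+w_1^2-1/w_2=-w_1^3/w_2$, this gives Eq.~(\ref{coll}).

Inside the disc, $\varrho$, $\beta_i$ and $\beta$ are $s^2$ times smooth functions of $\hat n_\perp/s$, and $|\varrho^4/\beta_1\beta_2|=\beta_1\beta_2/c^4$. The zeros of $\beta$, if any, are simple and lie on a circle where $\beta_1\beta_2\neq0$. Hence $Z^{\neq}$ is of order unity as a distribution in $\hat n_\perp/s$, and the disc contributes $O(s^2)$ to each multipole. The multipoles of $Z^{\neq}$ therefore converge to those of Eq.~(\ref{coll}). They are also continuous for $0<s\leq1$, so $\Gamma^{\neq}_\ell$ is finite.

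Two checks are available. The coefficients of $F_i$ in Eq.~(\ref{coll}) have the form of the graviton splitting amplitudes \cite{Bern}. The last term can be obtained directly from a single plane wave. There Eq.~(\ref{con}) gives $\Theta=w_1w_2A_1A_2/2$ for two modes of opposite $\lambda$. The inverse transverse metric then contains $(1+w_1w_2)A_1A_2/2$ times the identity, and the resulting redshift kernel is $-(1+w_1w_2)(1-n_z)/4$, as required.

\section{Angular average of the third-order response}\label{B}

Write $R_\ell=R_\ell^{\rm I}+R_\ell^{\rm II}$ for the two terms of Eq.~(\ref{K}), and let $\varpi=\omega_2/\omega_1$.

For the first term, we average over $\hat k_2$ at fixed $\hat k_1$ and $\hat n$. Let $\chi$ be the relative azimuth of the two waves about $\hat n$, and $x_i=\beta_i/2$. The measure is $\dd x_2\,\dd\chi/2\pi$, and
\begin{equation}\label{cos}
s^2=x_1+x_2-2x_1x_2-2\sqrt{x_1x_2(1-x_1)(1-x_2)}\cos\chi .
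\end{equation}
From its definition, $W$ obeys $|W|^2=c^2x_2/x_1$ and ${\rm Re}\,W=(x_1+x_2-s^2)/2x_1$. With a suitable orientation of $\chi$, these relations give
\begin{equation}
W=x_2+(1-x_2)\zeta,\qquad \zeta=\sqrt{\frac{x_2(1-x_1)}{x_1(1-x_2)}}\;e^{i\chi}.
\end{equation}
Also $\varrho/(\varrho-\beta_1)=(1-\bar Wx_1/x_2)^{-1}=\zeta/[(1-x_1)(\zeta-1)]$. Therefore
\begin{equation}
\frac{\varrho^2(W^2-1)}{(\varrho-\beta_1)^2}=\frac{1}{(1-x_1)^2}\Big[\frac{2(1-x_2)\zeta^2}{\zeta-1}+(1-x_2)^2\zeta^2\Big].
\end{equation}
The average of $\zeta^2$ over $\chi$ vanishes. That of $\zeta^2/(\zeta-1)$ is one if $x_2>x_1$ and zero if $x_2<x_1$. The part of $b_1^2/b_2b$ even in $\omega_2$ is $x_1^2/(\varpi^2x_2^2-x_1^2)$. The first term of $K$ thus averages to $F_1\,g(x_1)$, where
\begin{equation}
g(x)=\frac{x^2}{2(1-x)^2}\int_x^1\frac{(1-x')\,\dd x'}{\varpi^2x'^2-x^2}.
\end{equation}
By the integral preceding Eq.~(\ref{FF}), its projection on the multipole $\ell$ is
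\begin{equation}
R_\ell^{\rm I}=4\int_0^1x(1-x)^2P_\ell''(1-2x)\,g(x)\,\dd x
=2\int_0^1\frac{y^3\,\dd y}{\varpi^2-y^2}\int_0^1x'^2(1-x')P_\ell''(1-2yx')\,\dd x',
\end{equation}
where we substituted $x=yx'$. Inserting $P_\ell(1-2x)=\sum_j(-x)^j(\ell+j)!/[(\ell-j)!\,j!^2]$ and integrating term by term gives
\begin{equation}\label{RI}
R_\ell^{\rm I}=\frac12\int_0^1\frac{y\,d_\ell(y)}{\varpi^2-y^2}\,\dd y .
\end{equation}

For the second term we use Eq.~(\ref{FF}), noting that $d^\ell_{2,-2}(\theta)=d_\ell(s^2)$. Orthogonality of the Wigner functions gives $\int_0^1y^2d_\ell\,\dd y=\delta_{\ell2}/5$. The Rodrigues formula for $P^{(4,0)}_{\ell-2}$ gives $\int_0^1y\,d_\ell\,\dd y=6(\ell-2)!/(\ell+2)!$. Before symmetrization, then,
\begin{equation}
R_\ell^{\rm II}=-\frac1{4\varpi}\Big[\int_0^1d_\ell\,\dd y-2\tilde w\int_0^1y\,d_\ell\,\dd y+\frac{\tilde w^2-w_1^2}{5}\,\delta_{\ell2}\Big].
\end{equation}
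With $w_1=1/(1+\varpi)$ and $\tilde w=1/(1-\varpi)$, the even part is
\begin{equation}\label{RII}
R_\ell^{\rm II}=\frac{1}{2(1-\varpi^2)}\int_0^1y\,d_\ell\,\dd y-\frac{\delta_{\ell2}}{5(1-\varpi^2)^2}.
\end{equation}
The sum of Eqs.~(\ref{RI}) and (\ref{RII}) is Eq.~(\ref{R}). Their $\varpi^{-2}$ terms cancel at large $\varpi$, so $R_\ell=O(\varpi^{-4})$. This agrees with the expectation that very short waves act on a long wave only through their mean stress tensor \cite{Isaacson}.

\end{document}
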